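# A direct proof of Noetherianity and rationality for $\mathrm{FS}_B^{\mathrm{op}}$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proudfoot proved that finitely generated modules over the opposite of the type $B$ category of finite sets and surjections are Noetherian, and that their Hilbert series are rational with prescribed poles. We prove both statements by one short induction, which removes the first letter of a word. It needs no Gröbner categories, well-quasi-orders or formal languages, and it does not assume the type $A$ case.

## 1. Introduction

### The theorems

The category $\mathrm{FS}_B$ consists of finite sets with an involution having exactly one fixed point, and equivariant surjections. We use the skeleton whose objects are $[-n,n]=\{-n,\dots,n\}$ for $n\ge0$, and whose morphisms are the odd surjections. The automorphism group of $[-n,n]$ is the group $W_n$ of signed permutations.

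An $\mathrm{FS}_B^{\mathrm{op}}$-module over a ring $k$ is a contravariant functor $N$ from $\mathrm{FS}_B$ to left $k$-modules. Write $N_n=N([-n,n])$. Let $P_e$ be the module for which $(P_e)_n$ is free on the morphisms $[-n,n]\to[-e,e]$. A module is:

- *finitely generated in degree $\le d$* if it is a quotient of a finite direct sum of modules $P_e$ with $e\le d$;
- *$d$-small* if it is a subquotient of such a module;
- *$d$-smallish* if it has a filtration (finite on each object) whose associated graded module is $d$-small.

The main results of [P] on this category are its Theorems 1.4 and 1.6.

**Theorem 1.** *Over a left Noetherian ring $k$, every submodule of a finitely generated $\mathrm{FS}_B^{\mathrm{op}}$-module is finitely generated.*

**Theorem 2.** *Let $N$ be a $d$-smallish $\mathrm{FS}_B^{\mathrm{op}}$-module over a field $k$. Put $q=2d+1$ and $H_N(t)=\sum_n (\dim N_n)\,t^n$.*

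1. *$H_N$ is a rational function whose poles lie in $\{1,\frac12,\dots,\frac1q\}$.*
2. *The pole at $1/q$ is at worst simple. The limit $\lim_n q^{-n}\dim N_n$ exists and equals the normalized residue $\lim_{t\to1/q}(1-qt)H_N(t)$.*
3. *If $\operatorname{char}k=0$ and the irreducible $W_n$-representation $V_{\lambda,\mu}$ occurs in $N_n$, then $\ell(\lambda)\le d+1$ and $\ell(\mu)\le d$.*

### Previous proofs

Proudfoot follows the method by which Sam and Snowden [SS1] treated the type $A$ category of finite sets and surjections. It has four parts.

1. Construct an ordered version of the category, and transfer finiteness properties between the two.
2. Prove that the ordered morphisms are well-quasi-ordered. This is a variant of Higman's lemma [Hi], proved by minimal bad sequences [NW]. See also [DK].
3. Use a compatible monomial order and initial submodules to deduce Noetherianity.
4. Show that initial submodules correspond to "ordered languages", and apply a theorem on the generating functions of those languages.

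Djament [Dj] and Krause [Kr] give streamlined accounts of parts 1–3 in type $A$. One can also reduce type $B$ to type $A$ by restricting to unsigned surjections, in the spirit of [SS2]. That is the shortest route I know using the existing literature, but all four parts remain inside the cited type $A$ theorems.

A recent criterion of Ai and Shi [AS] dispenses with the compatible order. It still requires a well-quasi-order and a leading-term argument. There are also inductive proofs using shift functors for FI and similar categories [CEFN, GL]. The hypotheses of [GL] force polynomial growth, so they fail here.

### What is new

The new contribution is the proof in Section 2. One lemma, consisting of three identities, replaces all four parts above. It yields a single recursion that gives both finite generation and rationality. Sections 2 and 3 prove Theorems 1 and 2 completely, using only Zorn's lemma and textbook algebra.

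The ingredients have classical antecedents. Taking leading coefficients comes from the Hilbert basis theorem. Choosing a maximal non-finitely-generated object is Cohen's device [Co]. Removing the first letter is a linear form of Brzozowski's derivative [Br], and is related to the shift functor and to the argument of [NW]. I have not found this combination in the literature.

Two appendices, which the main proof does not use, recover the other results announced in the abstract of [P]: the quasi-Gröbner property and the application to Kazhdan–Lusztig coefficients.

## 2. The induction

Let $A$ be a finite totally ordered alphabet. Let $F=\bigoplus_{n\ge0}F_n$, where $F_n$ is the free left $k$-module on the words of length $n$. Define linear maps $F_n\to F_{n+1}$ that *copy* a letter to a later position or *insert* a given letter $b$:

$$
\begin{aligned}
C_{i,j}(w_1\cdots w_n)&=w_1\cdots w_j\,w_i\,w_{j+1}\cdots w_n &&(1\le i\le j\le n),\\
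I_{b,j}(w_1\cdots w_n)&=w_1\cdots w_j\;b\;w_{j+1}\cdots w_n &&(0\le j\le n).
\end{aligned}
$$

Let $S\subseteq A$. A graded $k$-submodule $M\subseteq F$ is **$S$-stable** if it is preserved by all $C_{i,j}$ and by all $I_{b,j}$ with $b\in S$. It is **finitely $S$-generated** if it is the smallest $S$-stable submodule containing some finite set of homogeneous elements.

Each $y\in F_{n+1}$ can be sorted by first letter as $y=\sum_{c\in A}c\,y_c$, with unique $y_c\in F_n$. For a graded submodule $M$ and a letter $a$, define the graded submodule $M^a\subseteq F$ of leading coefficients by

$$
M^a_n=\{\,y_a : y\in M_{n+1},\ y_c=0\text{ for all }c>a\,\}.
$$

The conditions "$y_c=0$ for all $c>a$" define a finite filtration of $M_{n+1}$ with successive quotients $M^a_n$. This gives two facts.

- **(F1)** If $N\subseteq M$ and $N^a_n=M^a_n$ for all $a$, then $N_{n+1}=M_{n+1}$. Indeed, given $y\in M_{n+1}$, we can subtract elements of $N_{n+1}$ to kill its components in turn, from the largest letter down.
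- **(F2)** If $k$ is a field, then $\dim M_{n+1}=\sum_a\dim M^a_n$.

The key observation is that copying the first letter of a word inserts that letter into the rest of the word.

**Lemma 3.** *If $M$ is $S$-stable, then $M^a$ is $(S\cup\{a\})$-stable. If moreover $a\in S$, then $M\subseteq M^a$.*

*Proof.* Let $y=\sum_{c\le a}c\,y_c\in M_{n+1}$. Then $M$ contains

$$
\begin{aligned}
C_{i+1,j+1}\,y&=\sum_{c\le a}c\,(C_{i,j}\,y_c),\\
I_{b,j+1}\,y&=\sum_{c\le a}c\,(I_{b,j}\,y_c)\qquad(b\in S),\\
C_{1,j+1}\,y&=\sum_{c\le a}c\,(I_{c,j}\,y_c).
\end{aligned}
$$

Taking the terms with $c=a$ shows that $M^a$ contains $C_{i,j}y_a$, $I_{b,j}y_a$ and $I_{a,j}y_a$. This proves the first claim. If $a\in S$ and $x\in M_n$, then $ax=I_{a,0}x\in M$, so $x\in M^a$. ∎

Consider pairs $(S,M)$ with $M$ an $S$-stable submodule. Order them by

$$
(S,M)<(S',M')\quad\text{if}\quad S\subsetneq S',\quad\text{or}\quad S=S'\text{ and }M\subsetneq M'.
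$$

Call a letter $a$ **idle** for $(S,M)$ if $a\in S$ and $M^a=M$. Lemma 3 gives

$$
(S\cup\{a\},M^a)>(S,M)\quad\text{for every letter $a$ that is not idle.}\tag{$*$}
$$

**Theorem 4.** *Let $k$ be left Noetherian and let $M\subseteq F$ be $S$-stable.*

*(a) $M$ is finitely $S$-generated.*

*(b) If $k$ is a field, then $H_M(t)=\sum_n(\dim M_n)t^n$ lies in the ring*
$$R=\mathbb Z\Big[t,\ \frac1{1-t},\ \frac1{1-2t},\ \dots,\ \frac1{1-|A|t}\Big].$$

*Proof.* (a) Suppose there is a counterexample. Then there is a maximal one $(S,M)$: first choose $S$ maximal, and then choose $M$ by Zorn's lemma. Zorn's lemma applies because a finite generating set for the union of a chain lies in one member of the chain.

By $(*)$, $M^a$ is finitely $(S\cup\{a\})$-generated for every non-idle $a$. Choose $m\ge0$ larger than the degrees of all these generators. Let $N\subseteq M$ be the smallest $S$-stable submodule containing $M_0,\dots,M_m$. It is finitely $S$-generated, since $k$ is left Noetherian.

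If $a$ is not idle, then $N^a$ contains the chosen generators of $M^a$, and it is $(S\cup\{a\})$-stable by Lemma 3. Hence $N^a=M^a$.

We now prove $N_n=M_n$ by induction on $n$. This holds for $n=0$. Suppose it holds for $n$. For every idle $a$, Lemma 3 applied to $N$ gives

$$
M^a_n=M_n=N_n\subseteq N^a_n .
$$

So $N^a_n=M^a_n$ for all letters $a$, and (F1) gives $N_{n+1}=M_{n+1}$. Thus $M=N$, a contradiction.

(b) By (a), the $S$-stable submodules satisfy the ascending chain condition for each $S$. So if (b) fails, it has a maximal counterexample $(S,M)$. By (F2),
$$H_M=\dim M_0+t\sum_aH_{M^a}.$$
If $j$ is the number of idle letters, this reads

$$
(1-jt)\,H_M=\dim M_0+t\sum_{a\text{ not idle}}H_{M^a}.
$$

The right side lies in $R$ by $(*)$ and maximality. Since $0\le j\le|A|$, we get $H_M\in R$, a contradiction. ∎

## 3. Proofs of Theorems 1 and 2

Fix $d$, and take $A=[-d,d]$, so that $|A|=q=2d+1$. Identify an odd map $\varphi:[-n,n]\to A$, not necessarily surjective, with the word $\varphi(1)\cdots\varphi(n)$. Precomposition makes $F$ an $\mathrm{FS}_B^{\mathrm{op}}$-module, and $P_e\subseteq F$ for all $e\le d$. Therefore:

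> Every $d$-small module has the form $U/U'$, with submodules $U'\subseteq U\subseteq F^{\oplus r}$ for some $r$.

The operator $C_{i,j}$ is precomposition with the odd surjection sending $1,\dots,n+1$ to $1,\dots,j,i,j+1,\dots,n$. So every $\mathrm{FS}_B^{\mathrm{op}}$-submodule of $F$ is $\varnothing$-stable. By Theorem 4 it is finitely generated, and over a field its Hilbert series lies in $R$.

Both conclusions extend to every submodule $U\subseteq F^{\oplus r}$, because the filtration of $U$ by the submodules $U\cap F^{\oplus i}$, for $0\le i\le r$, has successive quotients that embed in $F$.

**Proof of Theorem 1.** A submodule of a finitely generated module is $d$-small for some $d$. So it has the form $U/U'$, and $U$ is finitely generated. ∎

**Proof of Theorem 2.** Passing to an associated graded module preserves the dimension and the $W_n$-composition factors of each $N_n$. We may therefore assume $N=U/U'$ as above.

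(1) We have $H_N=H_U-H_{U'}\in R$.

(2) By partial fractions, $\dim N_n=\sum_{j=1}^q f_j(n)\,j^n$ for large $n$, where the $f_j$ are polynomials. Since $0\le\dim N_n\le rq^n$, the polynomial $f_q$ is constant. Hence the pole at $1/q$ is at worst simple, and both limits equal this constant.

(3) Let $p=|\lambda|$. Recall that $V_{\lambda,\mu}$ is induced from the representation $V_\lambda\boxtimes V_\mu$ of $W_p\times W_{n-p}$. Here $V_\lambda$ and $V_\mu$ are Specht modules, the first $p$ sign changes act by $+1$, and the other sign changes act by $-1$.

If $V_{\lambda,\mu}$ occurs in $N_n$, then by semisimplicity it embeds in $F_n=F_1^{\otimes n}$. The involution of $A$ splits $F_1$ into eigenspaces $E_+$ and $E_-$, of dimensions $d+1$ and $d$. Comparing the actions of the sign changes gives an embedding

$$
V_\lambda\boxtimes V_\mu\hookrightarrow E_+^{\otimes p}\otimes E_-^{\otimes(n-p)}.
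$$

Antisymmetrizing over the $\ell(\lambda)$ entries in the first column of a tableau does not kill $V_\lambda$. It does kill $E_+^{\otimes p}$ if $\ell(\lambda)>\dim E_+$. Hence $\ell(\lambda)\le d+1$. In the same way, $\ell(\mu)\le d$. ∎

**Remark.** Taking $A=\{1,\dots,d\}$ and omitting signs proves the type $A$ theorems [SS1, Theorem 8.1.2] and [PY, Theorem 4.1] in the same way. Higman's lemma for a finite alphabet also follows: it is Theorem 4(a) for $S=A$ and $M$ spanned by words.

## Appendix A. The quasi-Gröbner property

We recall the definitions from [SS1]. A category without non-identity endomorphisms is *Gröbner* if, for each object $x$, the morphisms out of $x$ satisfy two conditions:

- **(G1)** They have a well-order that is strictly preserved by postcomposition.
- **(G2)** Every set of them that is closed under postcomposition is generated by a finite subset.

A category is *quasi-Gröbner* if it receives an essentially surjective functor $\Phi$ from a Gröbner category with the following property:

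- **(F)** For each $x$ there are finitely many morphisms $\varphi_i:x\to\Phi(y_i)$ such that every morphism $x\to\Phi(y)$ has the form $\Phi(\psi)\circ\varphi_i$.

**Corollary 5.** *$\mathrm{FS}_B^{\mathrm{op}}$ is quasi-Gröbner.*

*Proof.* Following [SS1], let $\mathrm{OS}$ have objects $[n]=\{1,\dots,n\}$, where we allow $n=0$. Its morphisms are the surjections $f:[n]\to[m]$ for which the letters of $f(1)\cdots f(n)$ first appear in increasing order. Its only endomorphisms are identities. The maps $w\mapsto w\circ f$ on words are exactly the composites of copy operators.

Order words by length and then lexicographically. Copy operators strictly preserve this order, which gives (G1) for $\mathrm{OS}^{\mathrm{op}}$. A set of words closed under copying spans a $\varnothing$-stable module over $\mathbb Q$. By Theorem 4(a) this module has finitely many generators, and the words occurring in them generate the set. This gives (G2).

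Let $\Phi$ send $[n]$ to $[-n,n]$ and a map to its odd extension. It is essentially surjective. The word of a morphism $[-n,n]\to[-d,d]$ is obtained by copying from its subword of first occurrences of letters. That subword is again a morphism to $[-d,d]$ and has length at most $2d+1$. This gives (F). ∎

## Appendix B. The Kazhdan–Lusztig application

Here $k=\mathbb C$. We follow the spectral sequence argument of [P] and cite the same geometric results. Lemma 7 below replaces the separate type $A$ and type $B$ Orlik–Solomon estimates used there, as well as the lemma that combines them.

Let $\mathcal B_n$ be the arrangement of the $n^2$ hyperplanes $x_a=0$ and $x_a=\pm x_b$ in $\mathbb C^n$. All hyperplanes below belong to these arrangements. A morphism $\varphi:[-n,n]\to[-p,p]$ defines an embedding
$$\iota_\varphi:\mathbb C^p\to\mathbb C^n,\qquad y\mapsto(y_{\varphi(1)},\dots,y_{\varphi(n)}),$$
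where $y_{-a}=-y_a$ and $y_0=0$. Its image $G_\varphi$ is a flat, on which $\mathcal B_n$ induces $\mathcal B_p$. Every $p$-dimensional flat arises from exactly $|W_p|$ morphisms. Also, $G_\varphi\subseteq G_\psi$ if and only if $\varphi$ factors through $\psi$.

Let $D^i_n$ be the intersection cohomology group $I\!H^{2i}$ of the reciprocal plane of $\mathcal B_n$. We use two published results.

**(I)** [EPW, Propositions 3.4 and 3.12] The dimension of $D^s_p$ is the $s$th Kazhdan–Lusztig coefficient of $\mathcal B_p$. It is zero unless $p>2s\ge0$ or $p=s=0$.

**(II)** [PY, Theorems 3.1 and 3.3] Restriction to flats makes $D^i$ a covariant functor on $\mathrm{FS}_B$. For $i>0$ there is a spectral sequence of such functors converging to $D^i$ in total degree $2i$. Its $E_1$ term in bidegree $(p,i-s)$ is
$$
E(p,s)_n=\bigoplus_{\dim G=p}\mathcal O^{j}(G)\otimes I\!H^{2s}(X_G),\qquad j=i+s-p.
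$$
The sum is over flats $G$, and $X_G$ is the reciprocal plane of the arrangement induced on $G$. The Orlik–Solomon algebra $\mathcal O(G)$ is generated by degree one classes $u_H$, one for each hyperplane $H\supseteq G$.

A morphism $\psi$ kills the summand of $G$ unless $G\subseteq G_\psi$. In that case it maps it to the summand of $\iota_\psi^{-1}G$. On the second factor this map is the identification given by $\iota_\psi$. On the first it is the algebra map $u_H\mapsto u_{\iota_\psi^{-1}H}$, read as zero if $H\supseteq G_\psi$.

**Theorem 6** ([P, Theorem 1.11]). *For $i>0$, the module $(D^i)^*$ is $(2i-1)$-smallish, and*
$$
\lim_{n\to\infty}\frac{\dim D^i_n}{(4i-1)^n}=\frac{\dim D^{i-1}_{2i-1}}{|W_{2i-1}|}.
$$

Define an $\mathrm{FS}_B^{\mathrm{op}}$-module $T(p,j)$ as follows. In degree $n$ it has a basis of symbols $(\varphi;H_1,\dots,H_j)$, where $\varphi:[-n,n]\to[-p,p]$ is a morphism and the $H_l$ are hyperplanes containing $G_\varphi$. The pullback of this symbol along $\psi$ is the sum of all symbols $(\varphi\psi;H'_1,\dots,H'_j)$ with $\iota_\psi^{-1}H'_l=H_l$ for all $l$. In particular $T(p,0)=P_p$.

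**Lemma 7.** *For $j\ge1$, the module $T(p,j)$ is finitely generated in degree $\le p+2j-1$.*

*Proof.* Let $n\ge p+2j$, and let $L\subseteq T(p,j)_n$ be the span of the pullbacks from degree $n-1$. We show that each symbol $\sigma=(\varphi;H_1,\dots,H_j)$ lies in $L$, by induction on the number of coordinate hyperplanes among the $H_l$.

Let $K\supseteq G_\varphi$ be a hyperplane different from all the $H_l$. Writing $K=G_\psi$ and pulling back along $\psi$, we see that $L$ contains
$$
\sigma_K=\sum_{H'_l\cap K=H_l\cap K\text{ for all }l}(\varphi;H'_1,\dots,H'_j).
$$
Call an index $a\in\{1,\dots,n\}$ *unused* if $x_a$ occurs in none of the equations of the $H_l$.

*Case 1: some unused $a$ has $\varphi(a)=0$.* Take $K=\{x_a=0\}$. The terms of $\sigma_K$ other than $\sigma$ replace some hyperplanes $x_b=0$ by $x_b=\pm x_a$. They lie in $L$ by induction, so $\sigma\in L$.

*Case 2: two unused indices have $\varphi(a)=\pm\varphi(b)$.* Take $K=\{x_a=\pm x_b\}$, with the same sign. Then $\sigma=\sigma_K\in L$.

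*Case 3: neither holds.* Then at most $p$ indices are unused, and at most $2j$ are used. Since $n\ge p+2j$, both bounds are attained. So the $H_l$ involve disjoint pairs of indices, and $|\varphi|$ maps the unused indices onto $\{1,\dots,p\}$.

Let $H_1$ involve $a$ and $b$. If $\varphi(a)=0$, let $\mathcal H$ be the set of four hyperplanes in the variables $x_a,x_b$. Otherwise choose an unused $c$ with $|\varphi(c)|=|\varphi(a)|$, and let $\mathcal H$ be the set of three hyperplanes in the variables $x_a,x_b,x_c$ that contain $G_\varphi$. In both cases $\mathcal H$ consists of all hyperplanes through one flat of codimension two.

Put $\tau(H)=(\varphi;H,H_2,\dots,H_j)$. For distinct $H,K\in\mathcal H$ we have
$$\tau(H)_K=\sum_{H'\in\mathcal H\setminus\{K\}}\tau(H')\in L.$$
Summing over $K$ and dividing by $|\mathcal H|-1$ gives $\sum_{H'\in\mathcal H}\tau(H')\in L$. Subtracting shows that every $\tau(K)$ lies in $L$. In particular $\sigma=\tau(H_1)\in L$. ∎

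*Proof of Theorem 6.* Send the basis vector dual to $(\varphi;H_1,\dots,H_j)$ to $u_{H_1}\cdots u_{H_j}\in\mathcal O^j(G_\varphi)$, and identify $D^s_p$ with $I\!H^{2s}(X_{G_\varphi})$ using $\iota_\varphi$. By (II), this defines a natural surjection $T(p,j)^*\otimes D^s_p\to E(p,s)$. Hence $E(p,s)^*$ embeds in a finite direct sum of copies of $T(p,j)$.

Suppose $E(p,s)\ne0$. Then $j=i+s-p\ge0$, and by (I) either $p>2s\ge 0$ or $p=s=0$. It follows that $s\le i-1$ and $p\le2i-1$, and that $p=2i-1$ forces $s=i-1$ and $j=0$. Also
$$p+2j-1=2i-1+(2s-p)\le2i-1.$$
So $E(p,s)^*$ is $(2i-1)$-small, by Lemma 7 if $j\ge1$ and by $T(p,0)=P_p$ if $j=0$. Only finitely many terms are nonzero, so $(D^i)^*$ is $(2i-1)$-smallish.

Finally, $\dim T(p,j)_n\le n^{2j}(2p+1)^n$. Thus every term except $E(2i-1,i-1)$ has dimension $o((4i-1)^n)$. That term has total degree $2i$, so
$$
\dim D^i_n=\dim E(2i-1,i-1)_n+o\big((4i-1)^n\big)
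=\frac{\dim (P_{2i-1})_n}{|W_{2i-1}|}\,\dim D^{i-1}_{2i-1}+o\big((4i-1)^n\big).
$$
As $n\to\infty$, almost all of the $(4i-1)^n$ odd maps $[-n,n]\to[1-2i,2i-1]$ are surjective. The limit formula follows. ∎
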